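\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,enumitem}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{Def}[thm]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\spn}{\operatorname{span}}

\title{Dimension-Free Correlated Sampling for Every Matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A correlated sampling algorithm rounds all points of a polytope using one random seed. It preserves marginals, and the expected difference between two outputs is at most a factor $\alpha$, the \emph{stretch}, times the $\ell_1$ distance between the inputs. For the hypersimplex, which is the base polytope of the uniform matroid of rank $k$, Naor et al.\ obtained stretch $O(\log k)$, and constant stretch has since been achieved.

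We study the problem for arbitrary matroids. Here exact marginals force stretch $\Omega(\sqrt k)$, already for spanning trees of planar graphs. Our main result is that a small relative error removes this obstacle: if marginals are to be preserved within a factor $1\pm\eps$, then \emph{every} matroid of rank $k$ admits stretch $O(\log k/\eps)$, whatever the size of its ground set. We show that this is optimal up to the logarithmic factor for all $\eps\ge1/\sqrt k$. The algorithm runs in polynomial time, always outputs a base, and retains a $1-1/e-\eps$ fraction of the multilinear extension of every non-negative monotone submodular function. We also obtain stretch $O(k)$ with exact marginals.
\end{abstract}

\section{Introduction}

Suppose we must round many fractional solutions to the same constraints, say one per time step or one per scenario, and nearby solutions should be rounded to nearly the same set. For points of the probability simplex this is the classical \emph{correlated sampling} problem. Its solutions are standard tools in hashing, approximation algorithms and parallel repetition \cite{Bro97,KT02,Hol07,BNS18}.

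Chen et al.~\cite{CDK17} extended the problem to sets of size $k$ out of $n$, that is, to the hypersimplex. Their rounding increases $\ell_1$ distances by a factor of $O(\log n)$. Naor, Raju, Shetty, Srinivasan, Valieva and Wajc~\cite{NRS25} reduced this to $O(\log k)$, and asked whether the logarithm is needed. It is not: Anari, Haqi and Ma~\cite{AHM26} derived a constant bound from a spectral conjecture, which Cesari and Colomboni~\cite{CC26} then proved.

A cardinality constraint is the simplest matroid constraint. When only one point is rounded, little changes for general matroids, since pipage rounding preserves marginals and submodular objectives in all of them \cite{CCPV11}. We study the correlated version of this task. Let $M$ be a matroid of rank $k$ on $[n]$, and let $P$ be its \emph{base polytope}, the convex hull of the indicator vectors of its bases.

\begin{Def}\label{def:main}
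A random map $\calA:P\to2^{[n]}$ is an \textbf{$\eps$-accurate $\alpha$-stretch correlated sampling algorithm for $M$} if the following hold for all $x,y\in P$.
\begin{enumerate}[label=(P\arabic*)]
\item \textbf{(Feasibility)} $\calA(x)$ is always a base of $M$.
\item\label{P2} \textbf{(Marginals)} $(1-\eps)x_i\le\Pr[i\in\calA(x)]\le(1+\eps)x_i$ for all $i\in[n]$.
\item\label{P3} \textbf{(Stretch)} $\E|\calA(x)\oplus\calA(y)|\le\alpha\|x-y\|_1$.
\end{enumerate}
The algorithm is \textbf{exact} if $\eps=0$.
\end{Def}

The algorithms above are exact, and extend to partition matroids by treating each part separately. For general matroids, stable rounding has been studied in online and dynamic settings. Gupta, Talwar and Wieder~\cite{GTW14} round a changing fractional base by oversampling its elements by a logarithmic factor. Buchbinder, Chen and Naor~\cite{BCN14} round fractional solutions of matroid caching. Closest to our work are the dynamic contention resolution schemes of Feldman, Kehne, Levin and Sarkar~\cite{FKLS26}, which give low-recourse rounding for matroids. A contention resolution scheme outputs an independent subset of a product sample, so even in rank one it cannot guarantee more than a $1-1/e$ fraction of each marginal \cite{CVZ14}.

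This leaves the basic question open: can every matroid be rounded with low stretch and (nearly) the correct marginals?

\subsection{Our Contribution}

Our main result answers this question positively for every fixed accuracy.

\begin{thm}\label{thm:main}
For every $\eps\in(0,1]$, every matroid of rank $k$ has an $\eps$-accurate correlated sampling algorithm with stretch $O(\eps^{-1}\log(2k))$.
\end{thm}

The bound is independent of $n$. The algorithm can be implemented in time polynomial in $n$ and $1/\eps$ (Section~\ref{sec:comp}). Without knowing the objective, it preserves monotone submodular objectives up to a factor $1-1/e-\eps$ (Section~\ref{sec:submod}). It also extends to the independent set polytope, where marginals can be made exact for all points that have $\eps$ slack (Appendix~\ref{app:ind}). We know of no earlier rounding for general matroids that combines $1\pm\eps$ marginals with polylogarithmic stretch, even one whose output may depend on previous inputs.

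Our second result shows that the error in the marginals is necessary, and that the dependence on it in Theorem~\ref{thm:main} is the right one.

\begin{thm}\label{thm:lower}
For all $k\ge1$ and $\eps\in[0,1]$, there is a planar graphic matroid of rank $k$ for which every $\eps$-accurate correlated sampling algorithm has stretch $\Omega(\min\{1/\eps,\sqrt k\})$.
\end{thm}

Thus for $\eps\ge1/\sqrt k$, the optimal stretch for matroids of rank $k$ is $1/\eps$ up to a factor $O(\log k)$. In particular, the exact guarantees known for the hypersimplex have no polylogarithmic analogue for spanning trees. The proof uses only three input points, so it also applies to algorithms that see all their inputs in advance. If we also demand submodular dominance, which the algorithm of \cite{NRS25} has, the lower bound for exact algorithms rises to $\Omega(k)$ (Proposition~\ref{prop:fan}).

Finally, exact marginals are still compatible with a dimension-free bound.

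\begin{thm}\label{thm:exact}
Every matroid of rank $k$ has an exact correlated sampling algorithm with stretch $16k$.
\end{thm}

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.} We write $r$ for the rank function of $M$, $\be_i$ for the $i$th standard basis vector, and $x(S)=\sum_{i\in S}x_i$. Every $x\in P$ satisfies $x(S)\le r(S)$ for all $S$, and $x([n])=k$. We assume $k\ge1$ and delete all loops. Hence $P$ contains a \emph{positive} point, meaning one with all coordinates positive.

\paragraph{Greedy with Exponential Clocks.} Let $Z_1,\dots,Z_n$ be independent $\mathrm{Exp}(1)$ variables. Given $\theta\in\R^n$, element $i$ has \emph{rate} $\lambda_i=e^{\theta_i}$ and arrives at time $T_i=Z_i/\lambda_i$. Let $G=G(\theta)$ be the base obtained by accepting each element that is not spanned by earlier arrivals. Ties have probability zero and are broken by index. In rank one this is the exponential clocks algorithm \cite{BNS18}, and for uniform matroids it is a form of order sampling \cite{Ros97}.

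Let $R_t=\{i:T_i\le t\}$, and let $\sigma_i\le T_i$ be the first time $t$ at which $i\in\spn(R_t)$. Define
\[
p_i=\Pr[i\in G],\qquad s_i(t)=\Pr[\sigma_i>t],\qquad \mu_i=\E[\sigma_i]=\int_0^\infty s_i(t)\,dt .
\]

\begin{lem}\label{lem:basic}
For measurable $g\ge0$ we have $\E[\one[i\in G]\,g(T_i)]=\lambda_i\int_0^\infty g(t)s_i(t)\,dt$. In particular $p_i=\lambda_i\mu_i$. Moreover, $\int_0^\infty t\,s_i(t)\,dt\le\mu_i^2$.
\end{lem}
\begin{proof}
Let $\tau_i\in(0,\infty]$ be the first time at which $i\in\spn(R_t\setminus\{i\})$. It is independent of $T_i$, and $i\in G$ exactly when $T_i<\tau_i$. The first claim follows, since $s_i(t)=e^{-\lambda_it}\Pr[\tau_i>t]$.

The set $R_{a+b}$ is distributed as the union of independent copies of $R_a$ and $R_b$. If this union does not span $i$, then neither copy does. Hence
\begin{equation}\label{eq:submult}
s_i(a+b)\le s_i(a)s_i(b),\qquad\text{and likewise}\qquad \Pr[\tau_i>a+b]\le\Pr[\tau_i>a]\Pr[\tau_i>b].
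\end{equation}
Integrating the first inequality over $a,b\ge0$ gives the last claim.
\end{proof}

We use the standard potential of a randomly perturbed optimizer (see, e.g., \cite{BBT20}),
\[
\Phi(\theta)=\E\Big[\max_{B\text{ base}}\ \sum_{i\in B}(\theta_i-\ln Z_i)\Big].
\]
Almost surely $G(\theta)$ is the unique maximizer, so $\Phi$ is convex with gradient $p$. Since $\E[-\ln Z_i]>0$, we also have $\Phi(\theta)\ge\langle y,\theta\rangle$ for every $y\in P$.

\paragraph{Bounding Stretch.} Anari, Haqi and Ma~\cite{AHM26} bound the stretch of their maximum-entropy sampler by the $\ell_1$ norm of an electrical flow. We follow the same outline. Their network is the covariance matrix, which is a Laplacian because of negative correlation. Ours comes from the exchange axiom, and so exists for every matroid.

For $i,j\in[n]$, possibly equal, let $\mathcal E_{ij}(t)$ be the event that $i\in\spn(R_t\cup\{j\})\setminus\spn(R_t)$. Define
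\[
c_{ij}=\lambda_i\lambda_j\int_0^\infty t\,\Pr[\mathcal E_{ij}(t)]\,dt,\qquad C=(c_{ij}),\qquad D=\operatorname{diag}(p),\qquad L=D-C.
\]

\begin{lem}\label{lem:laplacian}
The map $\theta\mapsto p$ is smooth, and its Jacobian is $L$. Moreover,
\[
c_{ij}=c_{ji},\qquad \sum_jc_{ij}=p_i,\qquad 0\le c_{ij}\le p_ip_j .
\]
In particular, $L$ is a Laplacian: $(Lv)_i=\sum_jc_{ij}(v_i-v_j)$.
\end{lem}
\begin{proof}
The function $s_i(t)$ is a fixed linear combination of the functions $e^{-\lambda(S)t}$ with $S\ni i$. So $p$ is smooth, and we may differentiate under the integral sign. Given $R_t\setminus\{j\}$, element $j$ is absent from $R_t$ with probability $e^{-\lambda_jt}$. The event $\mathcal E_{ij}(t)$ says that $j$ is absent and that its presence would change whether $i$ is spanned. Therefore $\partial s_i(t)/\partial\lambda_j=-t\Pr[\mathcal E_{ij}(t)]$. Differentiating $p_i=\lambda_i\int s_i$ gives $\partial p_i/\partial\theta_j=L_{ij}$.

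By the exchange axiom, $\mathcal E_{ij}(t)=\mathcal E_{ji}(t)$, so $C$ is symmetric. Adding a constant to all coordinates of $\theta$ does not change $G$, so $L\one=0$, which gives the row sums. Finally, on $\mathcal E_{ij}(t)$ neither $i$ nor $j$ is spanned by $R_t$, so this event has probability at most $\sqrt{s_i(t)s_j(t)}$. Cauchy--Schwarz and Lemma~\ref{lem:basic} give $c_{ij}\le\lambda_i\lambda_j\mu_i\mu_j=p_ip_j$.
\end{proof}

The cost of moving $\theta$ in direction $v$ is controlled by the seminorm
\begin{equation}\label{eq:V}
V_\theta(v)=\sum_{i,j}c_{ij}|v_i-v_j|\ \le\ 2\sum_ip_i|v_i|,
\end{equation}
where the first sum is over ordered pairs.

\begin{lem}\label{lem:coupling}
For every smooth path $\theta:[0,1]\to\R^n$,
\[
\E|G(\theta(0))\oplus G(\theta(1))|\le\int_0^1V_{\theta(t)}(\theta'(t))\,dt .
\]
\end{lem}
\begin{proof}
Fix $\theta$, $v$ and $i$. Put $w=v-v_i\one$, and let $w^+,w^-\ge0$ be its positive and negative parts. Then $G(\theta+v)=G(\theta+w)$ and $w_i=0$. Making other elements arrive earlier can only remove $i$ from the greedy base. So if $i$ lies in exactly one of $G(\theta)$ and $G(\theta+w)$, then it lies in $G(\theta-w^-)$ and not in $G(\theta+w^+)$. By the same monotonicity, this has probability
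\[
p_i(\theta-w^-)-p_i(\theta+w^+)=\sum_jc_{ij}|v_j-v_i|+O(\|v\|^2),
\]
where the error is uniform on compact sets. Summing over $i$ gives $\E|G(\theta)\oplus G(\theta+v)|\le V_\theta(v)+O(\|v\|^2)$. Now subdivide the path, apply the triangle inequality, and let the mesh tend to zero.
\end{proof}

\section{Calibrated Correlated Sampling}\label{sec:algo}

In this section we prove Theorem~\ref{thm:main}. Section~\ref{sec:desc} presents the algorithm, and Sections~\ref{sec:marg} and~\ref{sec:stretch} analyze its marginals and stretch. Running time and submodular objectives are treated in Sections~\ref{sec:comp} and~\ref{sec:submod}.

\subsection{The Calibrated Correlated Sampling Algorithm}\label{sec:desc}

\subsubsection{Overview}

The clocks $Z_i$ are the shared randomness, and the output is the greedy base. It remains to choose the rates as a function of the input $x$.

\medskip\noindent\textbf{A first attempt.} In rank one, the choice $\lambda=x$ gives the correct marginals. In general it can be far off. Take an edge $uv$ together with $m$ paths of length two from $u$ to $v$, and let $x$ be uniform, so that all coordinates are about $1/2$. The first path is completed at time about $1/\sqrt m$, and so $uv$ is almost never chosen.

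\medskip\noindent\textbf{A second attempt.} We could instead solve for rates with $p=x$. Moving mass between two coordinates of $x$ then drives an electrical flow through the network $(c_{ij})$, and Lemma~\ref{lem:coupling} charges us for the length of this flow. This gives Theorem~\ref{thm:exact}; see Appendix~\ref{app:exact}. By Theorem~\ref{thm:lower}, however, the flow must sometimes be polynomially long.

\medskip\noindent\textbf{The full algorithm.} We interpolate geometrically between these two choices. For a small $\beta>0$, we choose the rates so that
\begin{equation}\label{eq:calib}
x_i=p_i^{\,1-\beta}\lambda_i^{\,\beta}\qquad\text{for all }i.
\end{equation}
Now a $\beta$ fraction of the flow is absorbed at each step, and we show that its length drops to $O(\sqrt{\log k/\beta})$. The price is that $p_i/x_i=\mu_i^\beta$ is no longer one, and we show that the logarithm of this ratio is $O(\sqrt{\beta\log k})$ in absolute value. Taking $\beta\approx\eps^2/\log k$ gives the theorem.

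\subsubsection{Algorithm Description}

We fix the parameters
\begin{equation}\label{eq:params}
J=\Big\lceil\frac{8\ln(2k)}{\eps}\Big\rceil,\quad \beta=\frac{\eps}{8J},\qquad\text{so that}\qquad J\ge6,\quad J\beta\le\frac18,\quad \beta J^2\ge\ln(2k).
\end{equation}
At initialization we draw $Z_1,\dots,Z_n$. Every input is then rounded by Algorithm~\ref{alg:main}, which we denote by $ALG$.

\begin{algorithm}[H]
\caption{Matroid Correlated Sampling}\label{alg:main}
\begin{algorithmic}[1]
\State Delete from $M$ all elements with $x_i=0$.
\State Find the vector $\theta(x)$ whose rates satisfy \eqref{eq:calib}. \Comment{Does not depend on $Z$}
\State \textbf{Return} $G(\theta(x))$. \Comment{Greedy in increasing order of $Z_i/\lambda_i$}
\end{algorithmic}
\end{algorithm}

For use in Section~\ref{sec:comp}, we analyze $ALG$ on the slightly larger convex set
\[
Q=\{x\in[0,1]^n:\ \|x-y\|_1\le\beta/2\text{ for some }y\in P\}.
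\]

\subsubsection{First Observations}

The support of every $x\in Q$ spans $M$, since each $y\in P$ has mass at least one outside any non-spanning set. So $ALG$ returns a base of $M$, provided that its second line is well defined. The next observation, applied to the restriction of $M$ to the support, shows that it is.

\begin{obs}\label{obs:exists}
For positive $x$, the equations \eqref{eq:calib} have a unique solution $\theta(x)$, which is smooth in $x$. With $b=\beta/(1-\beta)$, it is the minimizer of
\[
\Psi_x(\theta)=\Phi(\theta)+\frac1b\sum_ix_i^{1+b}e^{-b\theta_i}.
\]
\end{obs}
\begin{proof}
The condition $\nabla\Psi_x=0$ reads $p_i=x_i^{1+b}\lambda_i^{-b}$, which is equivalent to \eqref{eq:calib}. The Hessian of $\Psi_x$ is positive definite. Using $\Phi(\theta)\ge\langle y,\theta\rangle$ for a positive $y\in P$, we see that $\Psi_x(\theta)\to\infty$ as $\|\theta\|\to\infty$. So there is exactly one critical point, and it is smooth in $x$ by the implicit function theorem.
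\end{proof}

Since $p_i=\lambda_i\mu_i$, we can rewrite \eqref{eq:calib} in either of the forms
\begin{equation}\label{eq:calib2}
x_i=p_i\mu_i^{-\beta},\qquad \lambda_i=x_i\mu_i^{\beta-1}.
\end{equation}

\subsection{Analyzing the Algorithm's Marginals}\label{sec:marg}

By \eqref{eq:calib2}, we need to bound each $\mu_i$ from above and below. We do so through the moments
\[
\Gamma(\kappa)=\sum_ip_i\,\mu_i^{-\kappa}\qquad(\kappa\in\R).
\]
The following lemma says that replacing the weights $p$ by any other point of $P$ cannot shift these moments much toward elements that are spanned early.

\begin{lem}\label{lem:compare}
For all $\theta\in\R^n$, $y\in P$ and $\kappa\in[0,1/2]$,
\begin{align}
\sum_iy_i\mu_i^{-\kappa}&\le\frac{\Gamma(\kappa)}{1-\kappa},&\max_i\mu_i^{-\kappa}&\le2\Gamma(\kappa),\label{eq:up}\\
\sum_iy_i\mu_i^{\kappa}&\ge\frac{\Gamma(-\kappa)}{1+\kappa},&\max_i\mu_i^{\kappa}&\le2\Gamma(-\kappa).\label{eq:down}
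\end{align}
\end{lem}
\begin{proof}
For each $t$, the set $\{i:\sigma_i\le t\}=\spn(R_t)$ has $y$-mass at most $r(R_t)=|G\cap R_t|$. Both quantities equal $k$ for large $t$. Hence, for every outcome of the clocks,
\[
\sum_iy_i\sigma_i^{-\kappa}\le\sum_{i\in G}T_i^{-\kappa}\qquad\text{and}\qquad\sum_iy_i\sigma_i^{\kappa}\ge\sum_{i\in G}T_i^{\kappa}.
\]
Take expectations. On the left-hand sides, Jensen's inequality gives $\E[\sigma_i^{-\kappa}]\ge\mu_i^{-\kappa}$ and $\E[\sigma_i^\kappa]\le\mu_i^\kappa$. On the right-hand sides we use Lemma~\ref{lem:basic}. Since $0\le s_i\le1$ and $\int s_i=\mu_i$, comparing $s_i$ with the indicator of $[0,\mu_i]$ gives
\[
\lambda_i\int_0^\infty t^{-\kappa}s_i(t)\,dt\le\frac{p_i\mu_i^{-\kappa}}{1-\kappa}\qquad\text{and}\qquad
\lambda_i\int_0^\infty t^{\kappa}s_i(t)\,dt\ge\frac{p_i\mu_i^{\kappa}}{1+\kappa}.
\]
This proves the first inequality in each of \eqref{eq:up} and \eqref{eq:down}. The second inequality in \eqref{eq:up} follows by taking $y$ to be a base containing $i$.

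For the second inequality in \eqref{eq:down}, note that $\sigma_i=T_j$ for some $j\in G$. The probability density $s_j/\mu_j$ has mean at most $\mu_j$ by Lemma~\ref{lem:basic}, so Jensen's inequality gives
\[
\E[\sigma_i^\kappa]\le\sum_j\lambda_j\int_0^\infty t^\kappa s_j(t)\,dt\le\sum_jp_j\mu_j^\kappa=\Gamma(-\kappa).
\]
Lemma~\ref{lem:basic} also gives $\E[\sigma_i^2]=2\int t\,s_i(t)\,dt\le2\mu_i^2$. By H\"older's inequality, $\mu_i^{2-\kappa}\le\E[\sigma_i^\kappa]\,\E[\sigma_i^2]^{1-\kappa}$. Therefore $\mu_i^\kappa\le2\E[\sigma_i^\kappa]\le2\Gamma(-\kappa)$.
\end{proof}

For calibrated rates, replacing the weights $p$ by $x$ shifts the argument of $\Gamma$ by $\beta$. This turns Lemma~\ref{lem:compare} into a recurrence.

\begin{lem}\label{lem:accuracy}
If $x\in Q$ is positive and $\theta=\theta(x)$, then $|\ln\mu_i|\le2J$ for all $i$.
\end{lem}
\begin{proof}
By \eqref{eq:calib2}, $\sum_ix_i\mu_i^{-\kappa}=\Gamma(\kappa+\beta)$ for every real $\kappa$. Choose $y\in P$ with $\|x-y\|_1\le\beta/2$. For $\kappa\in[0,1/2]$, apply the first inequalities of \eqref{eq:up} and \eqref{eq:down} to $y$, and use the second ones to bound the contribution of $x-y$. This gives
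\[
\Gamma(\kappa+\beta)\le(1+2\kappa+\beta)\,\Gamma(\kappa),\qquad \Gamma(-\kappa+\beta)\ge(1-\kappa-\beta)\,\Gamma(-\kappa).
\]
We iterate both inequalities from $\Gamma(0)=k$. Using \eqref{eq:params}, and $1/(1-u)\le e^{4u/3}$ for $u\in[0,1/4]$, we get
\[
\Gamma(J\beta)\le k\exp\Big(\beta\sum_{\ell=0}^{J-1}(2\ell+1)\Big)=ke^{\beta J^2},\qquad
\Gamma(-J\beta)\le k\exp\Big(\frac{4\beta}3\sum_{\ell=1}^{J}(\ell+1)\Big)\le ke^{\beta J^2}.
\]
By the bounds on the maxima in Lemma~\ref{lem:compare}, $\mu_i^{\pm J\beta}\le2ke^{\beta J^2}\le e^{2\beta J^2}$. Taking logarithms finishes the proof.
\end{proof}

\subsection{Analyzing the Algorithm's Stretch}\label{sec:stretch}

\paragraph{Analysis overview.} Differentiating \eqref{eq:calib} leads to a linear system in the matrix
\[
H=\beta D+(1-\beta)L=D-(1-\beta)C .
\]
It describes a random walk on the network $(c_{ij})$ that is killed with probability $\beta$ per step. Counting steps would bound the flow's length by $1/\beta$. We do better with an entropy-type estimate, in the spirit of gradient bounds for random walks such as those in \cite{BDKY15}. Such estimates normally depend on the smallest vertex weight. Here $c_{ij}\le p_ip_j$ shows that after one step the walk's distribution is pointwise at most $p$, which has total mass $k$. This is why the result is independent of $n$.

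\begin{lem}\label{lem:flow}
For any $\theta$ and $a\in[n]$, the solution of $Hv=\be_a$ satisfies $V_\theta(v)\le2+2\sqrt{\ln(2k)/\beta}$.
\end{lem}
\begin{proof}
The matrix $D^{-1}C$ is stochastic, so $v=\sum_{\ell\ge0}((1-\beta)D^{-1}C)^\ell D^{-1}\be_a$ is non-negative. Summing the coordinates of $Hv=\be_a$ gives $\sum_ip_iv_i=1/\beta$. We split off the first term of the series, writing
\[
v=\be_a/p_a+w,\qquad w=(1-\beta)D^{-1}Cv .
\]
By \eqref{eq:V}, $V_\theta(\be_a/p_a)\le2$. Since $c_{ij}\le p_ip_j$, we have $0\le w_i\le\sum_jp_jv_j=1/\beta$.

The vector $Hw=(1-\beta)C\be_a/p_a$ is non-negative with sum $1-\beta$. Sum its coordinates over $\{i:w_i>t\}$, and drop the non-negative contribution of $\beta Dw$. This gives, for every $t$,
\[
\sum_{i,j:\ w_i>t\ge w_j}c_{ij}(w_i-w_j)\le1 .
\]
Put $t_0=1/(\beta k)$ and $u_i=w_i+t_0$, and integrate over $t\in[0,1/\beta]$ against $dt/(t+t_0)$. Using $\ln(A/B)\ge2(A-B)/(A+B)$ for $A\ge B>0$, we obtain
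\[
2\sum_{u_i>u_j}c_{ij}\frac{(u_i-u_j)^2}{u_i+u_j}\le\sum_{u_i>u_j}c_{ij}(u_i-u_j)\ln\frac{u_i}{u_j}\le\ln(1+k).
\]
Also $\sum_{u_i>u_j}c_{ij}(u_i+u_j)\le\sum_ip_iu_i\le2/\beta$, because $w\le v$ and $\sum_ip_i=k$. By Cauchy--Schwarz,
\[
V_\theta(w)=2\sum_{u_i>u_j}c_{ij}(u_i-u_j)\le2\sqrt{\ln(1+k)/\beta}.\qedhere
\]
\end{proof}

The next theorem implies Theorem~\ref{thm:main}, since $P\subseteq Q$ and $J=O(\eps^{-1}\log(2k))$.

\begin{thm}\label{thm:ideal}
For all $x,y\in Q$ and $i\in[n]$,
\[
e^{-\eps/4}x_i\le\Pr[i\in ALG(x)]\le e^{\eps/4}x_i,\qquad \E|ALG(x)\oplus ALG(y)|\le3J\,\|x-y\|_1 .
\]
Moreover, $|\theta_i(x)-\ln x_i|\le2J$ whenever $x_i>0$.
\end{thm}
\begin{proof}
First let $x$ and $y$ be positive. The claims on the marginals and on $\theta(x)$ follow from \eqref{eq:calib2} and Lemma~\ref{lem:accuracy}, as $2J\beta=\eps/4$. For the stretch, let $z=x+t(y-x)$ for $t\in[0,1]$, and let $v=\frac{d}{dt}\theta(z)$. The logarithmic derivative of \eqref{eq:calib} is
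\[
\frac{y_i-x_i}{z_i}=(1-\beta)\frac{(Lv)_i}{p_i}+\beta v_i,\qquad\text{that is,}\qquad (Hv)_i=\frac{p_i}{z_i}(y_i-x_i).
\]
Since $z\in Q$, we have $p_i/z_i\le e^{1/4}$. As $V_\theta$ is a seminorm, Lemma~\ref{lem:flow} and \eqref{eq:params} give
\[
V_{\theta(z)}(v)\le e^{1/4}(2+2J)\|x-y\|_1\le3J\|x-y\|_1.
\]
Lemma~\ref{lem:coupling} now gives the stretch bound.

A general $x\in Q$ is a limit of positive points $x^{(\ell)}\in Q$. Their rates are within a factor $e^{2J}$ of $x^{(\ell)}$, so along a subsequence they converge to some $\lambda^*$ with the same support as $x$. Almost surely, for large $\ell$ in this subsequence, the elements of this support arrive first, in the order given by $\lambda^*$. The support is spanning, so the greedy base is eventually that of $\lambda^*$. The marginals therefore converge, and $\lambda^*$ solves \eqref{eq:calib} on the support. By uniqueness, these are the rates that $ALG$ uses for $x$. Thus all three claims pass to the limit.
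\end{proof}

\subsection{Computational Considerations}\label{sec:comp}

We assume an independence oracle, and unit-cost real arithmetic including $\exp$, $\ln$, rounding and uniform sampling. An efficient algorithm can solve \eqref{eq:calib} only approximately, and a small error may be large compared with $\|x-y\|_1$. We therefore first move the inputs to a grid, on which distinct points are well separated.

\begin{thm}[Polynomial Sample Time]\label{thm:poly}
There is an $\eps$-accurate $(3J+1)$-stretch correlated sampling algorithm whose sample time is polynomial in $n$ and $1/\eps$.
\end{thm}
\begin{proof}
Let $N=\lceil2n/\beta\rceil$. Add independent $U_i\sim\mathrm{Uni}[0,1)$ to the shared seed, and set $\hat x_i=\lfloor Nx_i+U_i\rfloor/N$. Then $\hat x\in Q$, $\E[\hat x]=x$, and $\E\|\hat x-\hat y\|_1=\|x-y\|_1$.

Condition on $\hat x=z$ and restrict $M$ to the support of $z$, on which $z_i\ge1/N$. By Theorem~\ref{thm:ideal}, the minimizer $\theta(z)$ of $\Psi_z$ lies in the box $\{\theta:|\theta_i-\ln z_i|\le2J\text{ for all }i\}$. On this box $z_i^{1+b}e^{-b\theta_i}\in[z_i/2,2z_i]$, since $2Jb\le1/2$. So $\Psi_z$ is $\beta/(2N)$-strongly convex there. One run of greedy with fresh clocks gives an unbiased estimate of $\nabla\Psi_z$, of Euclidean norm at most $2\sqrt n$.

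For an $m$-strongly convex function with unbiased gradient estimates of norm at most $g$, the $T$th iterate of projected stochastic gradient descent with step sizes $1/(mt)$ has expected squared distance at most $4g^2/(m^2T)$ from the minimizer \cite[Lemma~1]{RSS12}. So polynomially many steps produce $\tilde\theta$ with $\E\|\tilde\theta-\theta(z)\|_\infty\le\eps/(8kN)$. The clocks for these steps belong to the shared seed and are independent of $Z$ and $U$. We output $G(\tilde\theta)$, computed with the clocks $Z$. By Lemma~\ref{lem:coupling} and \eqref{eq:V},
\begin{equation}\label{eq:err}
\E|G(\tilde\theta)\oplus ALG(z)|\le2k\,\E\|\tilde\theta-\theta(z)\|_\infty\le\frac{\eps}{4N}.
\end{equation}

If $z_i=0$, then $i$ is never output. Otherwise its marginal is within $(e^{\eps/4}-1)z_i+\eps/(4N)\le\eps z_i$ of $z_i$. Averaging over $\hat x$ gives Property~\ref{P2}. If $\hat x=\hat y$, the two outputs coincide. Otherwise $\|\hat x-\hat y\|_1\ge1/N$, and by \eqref{eq:err} the outputs differ in expectation by at most $3J\|\hat x-\hat y\|_1+\eps/(2N)\le(3J+1)\|\hat x-\hat y\|_1$. Averaging gives Property~\ref{P3}.
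\end{proof}

\subsection{Submodular Objectives}\label{sec:submod}

Let $f:2^{[n]}\to\R_{\ge0}$ be monotone and submodular, and write $f(i\mid S)=f(S\cup\{i\})-f(S)$. Its \emph{multilinear extension} $F(x)$ is the expected value of $f$ on a set containing each $i$ independently with probability $x_i$. The function $F$ is monotone and concave along non-negative directions \cite{CCPV11}. Hence $F(y)\ge\rho F(x)$ whenever $y\ge\rho x$ and $\rho\in[0,1]$.

\begin{thm}\label{thm:submod}
For every $\theta$ we have $\E[f(G(\theta))]\ge(1-1/e)F(p)$. Consequently, on input $x$, both $ALG$ and the algorithm of Theorem~\ref{thm:poly} have expected value at least $(1-1/e-\eps)F(x)$.
\end{thm}
\begin{proof}
The variables $Y_i=1-e^{-Z_i}$ are independent and uniform. So $X=\{i:Y_i\le p_i\}$ contains each $i$ independently with probability $p_i$. We first show that
\begin{equation}\label{eq:crs}
\Pr[i\in G\cap X]\ge(1-1/e)\,p_i,
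\end{equation}
using a standard argument for ``new better than used'' lifetimes (cf.~\cite{BP75}). Let $W=1-e^{-\lambda_i\tau_i}$, which is independent of $Y_i$. Then $i\in G$ exactly when $Y_i<W$, and so $\E[W]=p_i$. Let $h(u)=\Pr[W>u]$. By \eqref{eq:submult} and superadditivity of $-\ln(1-u)$, we have $h(u+u')\le h(u)h(u')$. Hence $K(u)=\int_u^\infty h$ satisfies $K(u)\le p_ih(u)=-p_iK'(u)$ almost everywhere. Since $K(0)=p_i$, this gives $K(p_i)\le p_i/e$. The left side of \eqref{eq:crs} equals $\E[\min\{W,p_i\}]=p_i-K(p_i)$, which proves \eqref{eq:crs}.

The rest follows the analysis of monotone contention resolution in \cite{CVZ14}. By monotonicity and submodularity,
\[
f(G)\ge f(\emptyset)+\sum_i\one[i\in G\cap X]\cdot f(i\mid X\cap[i-1]).
\]
Given $Z_i$, both factors of the $i$th term are nondecreasing in the other clocks, and the second does not depend on $Z_i$. Nondecreasing functions of independent variables are non-negatively correlated (Harris's inequality). So by \eqref{eq:crs}, this term has expectation at least $(1-1/e)p_i\,\E[f(i\mid X\cap[i-1])]$. The first claim follows, since $F(p)=f(\emptyset)+\sum_ip_i\,\E[f(i\mid X\cap[i-1])]$.

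For $ALG$ we have $p\ge e^{-\eps/4}x$, which suffices. For the algorithm of Theorem~\ref{thm:poly}, condition on $\hat x=z$, and let $\rho$ be the largest number in $[0,1]$ with $p(\tilde\theta)\ge\rho z$. Then $\rho\ge e^{-\eps/4}-N\|p(\tilde\theta)-p(\theta(z))\|_1$, so $\E[\rho]\ge1-\eps/2$ by \eqref{eq:err}. Finally, $\E[F(\hat x)]=F(x)$, because the coordinates of $\hat x$ are independent.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We now prove Theorem~\ref{thm:lower}. The graph is a piece of the kagome lattice, formed by three families of parallel lines. We use three fractional spanning trees that differ only on the boundary. Each of them nevertheless imposes a constraint on most triangles of the interior, and on each triangle the three constraints are contradictory.

\paragraph{The graph.} Let $q=2m+1$, where $m\ge0$ is an integer. In the plane $\{u\in\R^3:u_1+u_2+u_3=1\}$, draw the $3q$ lines $u_i=2t$, for $i\in\{1,2,3\}$ and integers $|t|\le m$. Each crossing is an integer point with two even coordinates and one odd coordinate, so it lies on exactly two lines. The vertices are the $k=3q^2$ crossings and one more vertex $\infty$. The edges are the segments between consecutive crossings on a line, and the two rays of each line, which end at $\infty$. This multigraph is drawn on the sphere, so it is planar. Its graphic matroid has rank $k$.

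\paragraph{The three inputs.} For $i\in\{1,2,3\}$, define the \emph{height} $h_i(u)=u_{i+2}-u_i$, with indices modulo $3$. It is non-constant on every line. Orient each line in the direction of increasing $h_i$. Let $x^i$ be $0$ on the initial ray of each line and $1/2$ on all other edges.

Each crossing has exactly two outgoing edges, and these are all the edges of value $1/2$. Any choice of one outgoing edge per crossing gives a spanning tree, because following the chosen edges increases the height until we reach $\infty$. Choosing uniformly shows that $x^i\in P$. Two of these vectors differ only on rays, so
\begin{equation}\label{eq:close}
\|x^i-x^j\|_1\le3q .
\end{equation}

Let $B_i=\calA(x^i)$ for an $\eps$-accurate algorithm $\calA$. Call a crossing \emph{$i$-bad} if $B_i$ does not contain exactly one of its outgoing edges in the $i$th orientation.

\begin{lem}\label{lem:bad}
The expected number of $i$-bad crossings is at most $12q\eps k$.
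\end{lem}
\begin{proof}
For an integer $t$, let $S_t$ be the set of crossings of height at least $t$. Let $N_t$ be the number of crossings of height exactly $t$ with no outgoing edge in $B_i$. The edges of $B_i$ with tail in $S_t$ form a forest on $S_t\cup\{\infty\}$, in which those $N_t$ crossings are isolated. So there are at most $|S_t|-N_t$ such edges. By Property~\ref{P2}, their expected number is at least $(1-\eps)|S_t|$. Hence $\E[N_t]\le\eps k$.

Heights of crossings are integers of absolute value at most $6m+1$, so they take at most $6q$ values. In expectation, then, at most $6q\eps k$ crossings have no outgoing edge in $B_i$. Almost surely $B_i$ avoids the edges of value zero, so each of its $k$ edges leaves one of the $k$ crossings. Thus as many crossings have two outgoing edges in $B_i$ as have none.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
First consider the graph above, with $\eps\le1/(288q)$. Let $a\in[-2m,2m]^3$ have even integer coordinates that sum to zero. The crossings $a+\be_1$, $a+\be_2$, $a+\be_3$ form a triangle of the graph. There are $3m^2+3m+1>k/4$ such triangles. They are edge-disjoint, since $a$ is the coordinatewise minimum of the endpoints of any side.

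The corner $a+\be_i$ is the lowest of the three under $h_i$. So in the $i$th orientation, its outgoing edges are the two sides that meet there. Call the triangle \emph{good} if for each $i$, the corner $a+\be_i$ is not $i$-bad. By Lemma~\ref{lem:bad}, the expected number of good triangles is at least $k/4-36q\eps k\ge k/8$.

No set of sides of a triangle contains exactly one side at each corner. Hence $B_1,B_2,B_3$ cannot all agree on a good triangle. If $\calA$ has stretch $\alpha$, then by \eqref{eq:close},
\[
6q\alpha\ge\E\big[\,|B_1\oplus B_2|+|B_2\oplus B_3|\,\big]\ge k/8=3q^2/8,
\]
and so $\alpha\ge q/16$.

For general $k$ and $\eps$, take the largest odd $q\le\min\{\sqrt{k/3},\,1/(288\eps)\}$, and add pendant edges to reach rank $k$. If there is no such positive $q$, the claimed bound is $\Omega(1)$. This holds for any graph with two spanning trees, because an integral input must be returned unchanged.
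\end{proof}

The algorithm of \cite{NRS25} also satisfies \emph{submodular dominance}: $\E[f(\calA(x))]\ge F(x)$ for every submodular $f$. Taking $f(S)=\min\{1,|S\cap\{i,j\}|\}$ shows that for exact algorithms, this makes every two elements non-positively correlated. That property alone forces linear stretch.

\begin{prop}\label{prop:fan}
There is a planar graphic matroid of rank $k$ for which every exact algorithm with pairwise non-positively correlated elements has stretch at least $(k-1)/2$.
\end{prop}
\begin{proof}
Take vertices $v_0,\dots,v_k$ and put $v_{k+1}=v_0$. The edges are $a_j=v_jv_0$ for $1\le j\le k$, and $b_j=v_jv_{j+1}$ for $0\le j\le k$. Let $x$ be $0$ on $b_0$ and $1/2$ elsewhere. Let $y$ be $0$ on $b_k$ and $1/2$ elsewhere. Any choice of one edge from each pair $\{a_j,b_j\}$ is a spanning tree, so $x\in P$. Symmetrically $y\in P$, and $\|x-y\|_1=1$.

For each $j\ge1$, the set $\{a_\ell,b_\ell:\ell\ge j\}$ has $x$-mass equal to its rank. So almost surely $\calA(x)$ contains exactly one of $a_j,b_j$ for each $j$. Symmetrically, $\calA(y)$ contains exactly one of $a_j,b_{j-1}$.

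Now fix $j\ge2$. In $\calA(x)$, the covariances of $b_{j-1}$ with $a_j$ and with $b_j$ are non-positive and sum to zero, so both vanish. Thus with probability $1/2$, the tree $\calA(x)$ contains both or neither of $a_j,b_{j-1}$, and so differs from $\calA(y)$ on this pair. These $k-1$ pairs are disjoint.
\end{proof}

\section{Applications}

We record two direct consequences, which carry uses of hypersimplex sampling from \cite{CDK17,NRS25} over to all matroids.

\subsection{Online and History-Independent Rounding}

Let $x^1,x^2,\dots$ be fractional bases, or fractional independent sets (Appendix~\ref{app:ind}), chosen without knowledge of the seed. At time $t$ we output $\calA(x^t)$. In every step, each non-negative linear cost is preserved in expectation up to a factor $1\pm\eps$, and the expected number of changes is $O(\eps^{-1}\log(2k))\cdot\|x^t-x^{t-1}\|_1$. The output depends only on the seed and the current point.

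For example, Buchbinder, Naor and Wajc~\cite{BNW25} chase changing submodular objectives by maintaining fractional points whose multilinear value is at least $1-1/e-\eps$ times a target. They note that their fractional algorithms extend to matroids, while their rounding covers partition constraints. By Theorem~\ref{thm:submod}, any such sequence in any matroid can be rounded online, in polynomial time, to sets of expected value at least $(1-1/e)^2-2\eps$ times the target. The recourse grows by a factor $O(\eps^{-1}\log(2k))$.

\subsection{Metric Multi-Labeling with a Matroid Constraint}

Suppose each object $u$ must receive a set of labels $B_u$ that is a base of $M$. We pay a non-negative assignment cost for each label given to each object, and a separation cost $w_{uv}|B_u\oplus B_v|$ for each pair of objects, where $w_{uv}\ge0$. The natural linear relaxation assigns a point $x^u\in P$ to each object. Setting $B_u=\calA(x^u)$ multiplies its assignment cost by at most $1+\eps$ and its separation cost by $O(\eps^{-1}\log(2k))$, in expectation.

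\section{Summary and Open Questions}

Every matroid admits dimension-free correlated sampling, with stretch logarithmic in the rank at any fixed accuracy. The stretch must grow as $1/\eps$ until $\eps$ reaches $1/\sqrt k$, so exact marginals cost a polynomial factor. Three gaps remain.

First, we do not know whether the factor $\log k$ in Theorem~\ref{thm:main} can be reduced, as our lower bound is constant for constant $\eps$. Second, the optimal exact stretch lies between $\Omega(\sqrt k)$ and $O(k)$. By Proposition~\ref{prop:fan}, an algorithm with stretch $o(k)$ would have to correlate some elements positively. Third, can the factor $1-1/e$ in Theorem~\ref{thm:submod} be raised to $1-\eps$ while the stretch stays polylogarithmic?

\appendix
\section{Exact Marginals: Proof of Theorem~\ref{thm:exact}}\label{app:exact}

We take $\beta=0$. The following lemma replaces Lemma~\ref{lem:flow}.

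\begin{lem}\label{lem:flow0}
If $Lv=\be_a-\be_{a'}$, then $V_\theta(v)\le32k$.
\end{lem}
\begin{proof}
Call $c_{ij}|v_i-v_j|$ the \emph{flow} on the unordered pair $\{i,j\}$. We show that the total flow is at most $16k$. Sort the elements by decreasing $v_i$. Summing the coordinates of $Lv$ over a prefix shows that the flow between any prefix and its complement is at most $1$.

Cut the order into consecutive blocks, starting a new block whenever the next element would take the current block's $p$-mass above $1/2$. Each block is a singleton or has mass at most $1/2$. Any two consecutive blocks have total mass above $1/2$, so there are at most $4k$ blocks. The flow between different blocks is therefore at most $4k$. It remains to show that the flow inside a block $X$ with $p(X)\le1/2$ is at most $3$.

For $i\in X$, let $\delta_i$ be the distance from $v_i$ to the nearer of $\min_Xv$ and $\max_Xv$. By Lemma~\ref{lem:laplacian}, $\sum_{j\notin X}c_{ij}\ge p_i-p_ip(X)\ge p_i/2$. Also $|v_i-v_j|\ge\delta_i$ for $j\notin X$. The flow between $X$ and its complement is at most $2$, so $\sum_{i\in X}p_i\delta_i\le4$.

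Split $X$ at the midpoint of its range of values of $v$. The flow between the two halves is at most $1$. For $i,j$ in the same half, the flow is at most $p_ip_j(\delta_i+\delta_j)$. These pairs contribute at most $p(X)\sum_{i\in X}p_i\delta_i\le2$ in total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The polytope $P$ is a product over the connected components of $M$, which we round separately. So assume that $M$ is connected and $n\ge2$. Any distinct $i,j$ lie in a common circuit $S$, and $R_t=S\setminus\{i,j\}$ with positive probability. Hence $c_{ij}>0$, and $L$ is positive definite on $\one^\perp$. Since $p$ takes values in $P$, it follows that $\dim P=n-1$.

Let $x$ be in the relative interior of $P$. The function $\Phi(\theta)-\langle x,\theta\rangle\ge\max_{y\in P}\langle y-x,\theta\rangle$ tends to infinity on $\one^\perp$. So it has a unique minimizer $\theta(x)$ there, which satisfies $p=x$ and is smooth in $x$. Put $\calA(x)=G(\theta(x))$.

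Along the segment between two such points $x$ and $y$, the velocity $v$ of $\theta$ satisfies $Lv=y-x$. The vector $y-x$ is a non-negative combination of vectors $\be_a-\be_{a'}$, with total weight $\|x-y\|_1/2$. Lemmas~\ref{lem:flow0} and~\ref{lem:coupling} give stretch $16k$ on the relative interior.

Thus $x\mapsto\one_{\calA(x)}$ is a $16k$-Lipschitz map into the complete space of integrable random vectors, and it extends to $P$ with the same constant. Each limit has expectation $x$ and is almost surely the indicator of a base. On the exceptional null set, output a fixed base.
\end{proof}

\section{Extension to Independent Sets}\label{app:ind}

Let $P_{\mathcal I}$ be the convex hull of the independent sets of $M$. For inputs in $P_{\mathcal I}$, feasibility means that the output is independent.

\begin{cor}
Theorems~\ref{thm:main}, \ref{thm:exact}, \ref{thm:poly} and~\ref{thm:submod} hold for $P_{\mathcal I}$, with the stretch doubled. Moreover, for $\eps\in(0,1/2]$, there exists an exact algorithm on $(1-\eps)P_{\mathcal I}$ with stretch $O(\eps^{-1}\log(2k))$.
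\end{cor}
\begin{proof}
Add $k$ dummy coloops to $M$ and truncate to rank $k$. Extend $x\in P_{\mathcal I}$ by giving each dummy the value $1-\|x\|_1/k$. The result lies in the new base polytope: write $x$ as a convex combination of independent sets, and pad each to size $k$ with uniformly random dummies. This extension at most doubles distances. Round the extended point and discard the dummies. This proves the first claim, where submodular functions are extended so as to ignore the dummies.

For $x\in(1-\eps)P_{\mathcal I}$, let $\calA'(x)$ be the $\eps$-accurate output on $x/(1-\eps)$, and let $q_i(x)\ge x_i$ be its marginals. Keep $i\in\calA'(x)$ if a shared uniform variable for $i$ is below $\rho_i(x)=x_i/q_i(x)$, where $0/0=0$. The marginals are now exact. The outputs for $x$ and $y$ disagree on $i$ with probability at most
\[
\Pr[i\in\calA'(x)\oplus\calA'(y)]+q_i(x)|\rho_i(x)-\rho_i(y)|.
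\]
The second term is at most $|x_i-y_i|+|q_i(x)-q_i(y)|$, and $|q_i(x)-q_i(y)|$ is at most the first term. So the stretch is at most one plus twice that of $\calA'$.
\end{proof}

\end{document}
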